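\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\pp}{\mathscr P}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\EC}{\operatorname{EC}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{The exact exponent of the remainder in the Rice approximation\\ for maxima of non-stationary Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exponential order of the error made when the tail of the maximum of a centred continuous Gaussian process on an interval is replaced by its Rice approximation. The only assumption is that the approximation is finite at one level. The exponent is given by an explicit three-point formula. For smooth fields with arbitrary variance, under a non-flatness condition, we find the exact exponent of the mean absolute error of the Euler characteristic method. This proves the upper bound in a conjecture of Kuriki, Takemura and Taylor for such fields. A counterexample shows that the conjectured equality for the signed error is false.
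\end{abstract}

\section{Introduction}

Let $X(t)$, $t\in[A,B]$, be a centred Gaussian process with continuous paths and variance $\sigma^2(t)$, and let $S=\max\sigma^2(t)>0$. This paper concerns the probability
\begin{equation}\label{tail}
\P\Bigl\{\max_{t\in[A,B]}X(t)>u\Bigr\}
\end{equation}
and its analogue for $|X|$ as $u\to\infty$. The Rice method bounds \eqref{tail} from above by
\begin{equation}\label{rice}
\pp(u)=\P\{X(A)>u\}+\E N_u^+,
\end{equation}
where $N_u^+$ counts the up-crossings of the level $u$. For a differentiable process $\E N_u^+$ is an explicit one-dimensional integral, so the question is how much is lost in passing from \eqref{tail} to \eqref{rice}.

For certain smooth stationary processes the loss was computed by Piterbarg \cite{P81} and by Aza\"is, Bardet and Wschebor \cite{ABW}. Smooth non-stationary processes were studied by Diebolt and Posse \cite{DP}. Konakov, Panov and Piterbarg \cite{KPP} treated twice differentiable processes whose variance has finitely many points of maximum. Their main theorem gives a remainder $O(e^{-u^2(1+\chi)/(2S)})$ for some $\chi>0$, and they use it to build confidence bands with polynomially small coverage error. Their proof yields only sufficient conditions on $\chi$.

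For fields, \eqref{rice} becomes the mean Euler characteristic of the excursion set. Taylor, Takemura and Adler \cite{TTA} bounded the exponent of the error explicitly when the variance is constant. For non-constant variance, an exponentially smaller error with an unspecified exponent was obtained by Aza\"is and Wschebor \cite{AW08}, by Cheng and Xiao \cite{CX} and, for general variance functions on rectangles, by Cheng \cite{Cheng}. Kuriki, Takemura and Taylor \cite{KTT} found an explicit bound for fields with a finite Karhunen--Lo\`eve expansion. They conjectured that it gives the exact exponent, whether or not the expansion is finite. All these results require second derivatives and some non-degeneracy.

On an interval we settle the question of the exponent completely. Theorem~\ref{main} identifies it whenever \eqref{rice} is finite at some level, with no condition on smoothness, on degeneracy, or on the set where the variance is maximal. In higher dimensions, Theorem~\ref{field} shows that the exponent of \cite{KTT} is exact for the mean absolute error, under a condition satisfied in the settings of \cite{TTA} and \cite{Cheng} on closed manifolds and rectangles. Theorem~\ref{counter} shows that it need not be exact for the signed error.

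Our exponents are minimal norms in the reproducing kernel Hilbert space, as in the large deviation results for excursion sets in \cite{AMS,AS}. A large deviation principle does not suffice here: the remainder is the mean of an unbounded count, and the event in question is not stable under uniform perturbations of the path. We use instead the radial scaling behind the tube method \cite{Sun,TK}. That argument loses a factor that grows with the dimension, and our main step is a reduction to events involving at most five values of the process.

The paper has the following plan. Section~\ref{sec2} contains the main theorem, its consequences and an example with Legendre polynomials. Section~\ref{sec3} is devoted to fields, and Section~\ref{proofs} to the proofs. Two elementary Gaussian estimates are placed in Appendix~\ref{app}.

\section{The remainder for Gaussian processes on an interval}\label{sec2}

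\subsection{Main result}

Let $H$ be the closed linear span of the variables $X(t)$ in $L^2(\P)$. We view each $h\in H$ also as the function $h(t)=\ip{h}{X(t)}=\E[hX(t)]$. Say that $h$ \emph{has a gap} if
\[
h(s)>1,\quad h(t)<1,\quad h(v)>1\qquad\text{for some } s<t<v,
\]
and put
\begin{equation}\label{Lambda}
\Lambda=\inf\{\|h\|^2:\ h\in H\text{ has a gap}\}\in[1/S,\infty].
\end{equation}

As usual, $N_u^+$ is the supremum of those $k$ for which there are $s_1<t_1<\dots<s_k<t_k$ with $X(s_i)<u<X(t_i)$. For $u>0$, the number of excursions above $u$ is $K_u=\I\{X(A)>u\}+N_u^+$, and the remainder is
\[
R(u)=\pp(u)-\P\{\max X>u\}=\E(K_u-1)_+ .
\]
The law of the maximum has no atoms in $(0,\infty)$, so $>u$ may be replaced by $\ge u$.

\begin{theorem}\label{main}
Assume that $\pp(u_0)<\infty$ for some $u_0>0$. If $\Lambda=\infty$, then $R(u)=0$ for all $u>0$. Otherwise
\begin{equation}\label{upper}
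0\le R(u)\le C\,u^7e^{-\Lambda u^2/2},\qquad u\ge u_0,
\end{equation}
where $C$ depends only on $u_0$, $S$, $\Lambda$ and $\pp(u_0)$, and
\begin{equation}\label{limit}
\lim_{u\to\infty}u^{-2}\log R(u)=-\Lambda/2 .
\end{equation}
\end{theorem}
\begin{proof} See Section~\ref{pmain}. \end{proof}

\begin{remark}
Without the assumption there is nothing to estimate, since then $R\equiv\infty$. By Lemma~\ref{cross}(a) with $w'=-w$, it holds whenever $t\mapsto X(t)$ has finite length in $H$. In particular, it holds when $X$ is continuously differentiable in quadratic mean.
\end{remark}

\begin{remark}
In terms of the covariance,
\begin{equation}\label{dual}
\frac1\Lambda=\sup_{s<t<v}\ \min_{\substack{a,b,c\ge0\\ a-b+c=1}}\Var\bigl(aX(s)-bX(t)+cX(v)\bigr).
\end{equation}
The supremum is over triples for which $X(t)$ is not a convex combination of $X(s)$ and $X(v)$, and $\sup\emptyset=0$. Indeed, the elements with a gap at a given triple form an open polyhedron. If it is non-empty, the minimum in \eqref{dual} is its inverse squared distance from the origin, by convex duality. If it is empty, Motzkin's alternative shows that either the triple is excluded or the minimum is zero.
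\end{remark}

\begin{remark}
We do not claim that the power $7$ is optimal, but some power is needed. Let $X(t)=f(t)Z$ with $Z$ standard normal. Let $f$ be continuous, descending from $1$ to $1-k^{-\beta}$ and returning to $1$ once for each $k\ge2$, where $\beta>1$. Then $\Lambda=1$, and
\[
R(u)=\sum_{k\ge2}\P\{u<Z<u/(1-k^{-\beta})\}\ge c\,u^{2/\beta-1}e^{-u^2/2}
\]
for large $u$. Thus no power below $1$ is admissible in \eqref{upper}.
\end{remark}

For the two-sided problem of \cite{KPP}, put
\[
\Lambda_*=\min\Bigl(\Lambda,\ \inf\{\|h\|^2:\ \max h>1,\ \min h<-1\}\Bigr).
\]

\begin{corollary}\label{two}
Theorem~\ref{main} remains true with $2\pp(u)-\P\{\max|X|>u\}$ in place of $R(u)$ and $\Lambda_*$ in place of $\Lambda$. Consequently, the expansion
\begin{equation}\label{exp}
\P\Bigl\{\max_{t\in[A,B]}|X(t)|>u\Bigr\}=2\pp(u)+O\bigl(e^{-u^2(1+\chi)/(2S)}\bigr)
\end{equation}
holds for every $\chi<S\Lambda_*-1$ and for no $\chi>S\Lambda_*-1$.
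\end{corollary}
\begin{proof} See Section~\ref{pmain}. \end{proof}

So the remainder is exponentially smaller than the main term if and only if $\Lambda>1/S$, or $\Lambda_*>1/S$ in the two-sided case. The next statement makes this condition easy to check. Derivatives in it are taken in quadratic mean.

\begin{proposition}\label{crit}
\begin{enumerate}[(i)]
\item Suppose that every point $t_0$ with $\sigma^2(t_0)=S$ satisfies $X(t)\ne X(t_0)$ for $t\ne t_0$, and one of the following conditions:
\begin{itemize}
\item $X$ is $C^1$ near $t_0$ and $\sigma'(t_0)\neq0$;
\item $X$ is $C^2$ near $t_0$, $\sigma'(t_0)=0$ and $\Var X'(t_0)>0$.
\end{itemize}
Then $\Lambda>1/S$. If in addition $X(t)\ne-X(t_0)$ for all $t$ and all such $t_0$, then $\Lambda_*>1/S$.
\item Let $X$ be stationary, with correlation function $\rho$ and spectral moments $\lambda_2\in(0,\infty)$ and $\lambda_4\le\infty$. Then $\Lambda>1/S$ if and only if $\lambda_4<\infty$ and $\rho<1$ on $(0,B-A]$.
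\end{enumerate}
\end{proposition}
\begin{proof} See Section~\ref{pcrit}. \end{proof}

\begin{remark}
For paths with a continuous second derivative, part (i) covers the three cases of \cite[Theorem~1]{KPP}. The main terms there arise from $2\pp(u)$, after reversing time if necessary, by discarding terms that are themselves exponentially smaller. In \eqref{exp} no case distinction is needed, and the set of maxima of the variance is arbitrary.
\end{remark}

\subsection{Example}

The process that motivated \cite{KPP} is $\Upsilon(t)=\sum_{j=0}^J\psi_j(t)Z_j$, $t\in[-1,1]$. Here $J\ge1$, the $\psi_j$ are the orthonormal Legendre polynomials, and the $Z_j$ are independent standard normal variables. The space $H$ consists of the polynomials of degree at most $J$, with the norm of $L^2[-1,1]$. From $\psi_j(1)^2=j+\frac12$ and $\psi_j'(1)=\frac12j(j+1)\psi_j(1)$ we get
\[
S=\frac{(J+1)^2}2,\qquad \E\,\Upsilon(1)\Upsilon'(1)=\frac{J(J+1)^2(J+2)}8,\qquad \Var\Upsilon'(1)=\frac{J^2(J+1)^2(J+2)^2}{24}.
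\]
Hence $\Var(\Upsilon(1)\mid\Upsilon'(1))=S/4$. In other words, $|h(1)|\ge1$ and $h'(1)=0$ imply $\|h\|^2\ge4/S$. Rescaling this bound to $[-1,t]$ and $[t,1]$ and adding, we see that $\|h\|^2\ge4/S$ whenever $|h(t)|\ge1$ and $h'(t)=0$ at some $t\in[-1,1]$.

Thus, if $\|h\|^2<4/S$, every component of $\{|h|>1\}$ contains an endpoint. It cannot contain both, because $4/S\le2$. The correlation of $\Upsilon(1)$ and $\Upsilon(-1)$ is $(-1)^J/(J+1)$, and therefore
\[
S\Lambda_*-1=\frac{2}{1+1/(J+1)}-1=\frac J{J+2}.
\]
The same argument, applied on the event $\sum Z_j^2<4u^2/S$, gives
\[
\P\{\max|\Upsilon|>u\}=4\bigl(1-\Phi(u/\sqrt S)\bigr)-\P\{|\Upsilon(1)|>u,\ |\Upsilon(-1)|>u\}+O\bigl(u^{J-1}e^{-2u^2/S}\bigr).
\]
The middle term has order $u^{-2}e^{-\Lambda_*u^2/2}$. So for every $J$ the best $\chi$ in the expansion of \cite[Section~2.2]{KPP} is $J/(J+2)$. For $J=4$ this is the value reached numerically in \cite[Appendix~A]{KPP}.

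\section{The remainder for Gaussian fields}\label{sec3}

\subsection{Mean absolute error}

Let $T$ be a compact smooth $d$-dimensional submanifold of a Euclidean space without boundary, or a closed rectangle in $\R^d$. Let $X$ be a centred Gaussian field on $T$ with $C^2$ paths, and define $H$ and $S$ as before. We impose two conditions.
\begin{enumerate}
\item[(B1)] The vector $\nabla X(t)$ is non-degenerate for every $t\in T$.
\item[(B2)] There is $c>0$ such that $\Var\bigl(X(s)-X(t)\mid\nabla X(t)\bigr)\ge c|s-t|^4$ for all $s,t\in T$.
\end{enumerate}
By Taylor's formula and compactness, both follow from the non-degeneracy hypothesis (H2) of \cite{Cheng}. If the variance is constant, (B2) follows from (B1) and the injectivity of $t\mapsto X(t)$, as assumed in \cite{TTA}. Indeed, $X(t)$ is then orthogonal to $\nabla X(t)$, and $\ip{X(t)-X(s)}{X(t)}=\frac12\|X(t)-X(s)\|^2$.

Call $t$ an \emph{outward point} of a function $f$ if the derivative of $f$ at $t$ is non-positive in every direction pointing into $T$. Away from the boundary this just means $\nabla f(t)=0$. Put
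\begin{gather*}
\Lambda_T=\inf\{\|h\|^2:\ h\in H\text{ has an outward point } t\text{ with } h(t)=1<\max h\},\\
\Delta_u=\EC\{t\in T:X(t)\ge u\}-\I\{\max X\ge u\},
\end{gather*}
where $\EC$ is the Euler characteristic. The error of the Euler characteristic method is $\E\Delta_u$.

\begin{theorem}\label{field}
Under (B1) and (B2),
\[
\lim_{u\to\infty}u^{-2}\log\E|\Delta_u|=-\Lambda_T/2 .
\]
If $T$ has no boundary, then $\Lambda_T>1/S$. The same holds for a rectangle if, at each point $t$ of maximal variance, the matrix $(\E X(t)\partial_i\partial_jX(t))$ indexed by the coordinates along which $\sigma^2$ has zero derivative at $t$ is negative definite.
\end{theorem}
\begin{proof} See Section~\ref{pfield}. \end{proof}

The condition for rectangles is that of \cite[Proposition~2.1]{Cheng}, so Theorem~\ref{field} supplies an explicit exponent in the main theorem of that paper.

\begin{remark}\label{ktt}
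Suppose that $T$ has no boundary and that $\tau_t^2=\Var(X(t)\mid\nabla X(t))>0$ for all $t$. Let $m_t(s)$ and $v_t^2(s)$ be the mean and variance of $X(s)$ given $X(t)=1$ and $\nabla X(t)=0$. Orthogonal decomposition gives
\[
\Lambda_T=\inf_{s\ne t}\Bigl\{\frac1{\tau_t^2}+\frac{(1-m_t(s))_+^2}{v_t^2(s)}\Bigr\},
\]
with $0/0=0$; the case $m_t(s)=1$, $v_t(s)=0$ is excluded by (B2). This is the number $b_{\rm cri}^{-2}$ of \cite[Section~2.2]{KTT}, and for unit variance it is the number $1+\sigma_c^{-2}$ of \cite{TTA}.

The tube approximation of \cite{KTT} is the Kac--Rice integral for the mean Euler characteristic, written in geometric terms. The conjecture in \cite[Section~2.4]{KTT} therefore reads
\begin{equation}\label{conj}
\lim_{u\to\infty}u^{-2}\log|\E\Delta_u|=-\Lambda_T/2 .
\end{equation}
Theorem~\ref{field} proves the inequality ``$\limsup\le$'' in \eqref{conj} under (B2). We have not been able to remove (B2) when $d\ge2$.
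\end{remark}

\subsection{Cancellation}

On an interval the error has one sign, which is why \eqref{limit} needs no absolute value inside the expectation. In general $\Delta_u$ takes both signs, and their contributions can cancel even on the exponential scale.

\begin{theorem}\label{counter}
There is a $C^\infty$ field on $T=\mathbb S^1\times\mathbb S^2$ with a six-term Karhunen--Lo\`eve expansion, satisfying (B1), (B2) and the assumptions of \cite{KTT}, for which
\[
\limsup_{u\to\infty}u^{-2}\log|\E\Delta_u|\le-\frac2{41}<-\frac1{22}\le-\frac{\Lambda_T}2 .
\]
In particular, \eqref{conj} is false in general.
\end{theorem}
\begin{proof} See Section~\ref{pcounter}. \end{proof}

This field has non-constant variance. We do not know whether \eqref{conj} can fail when the variance is constant.

\section{Proofs}\label{proofs}

If $V\subset H$ is finite-dimensional, there is a standard Gaussian vector $\xi$ in $V$ such that each $p\in V$, as a random variable, equals $\ip{\xi}{p}$. We use this representation throughout.

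\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{two}}\label{pmain}

There are five steps. The first gives the lower bound in \eqref{limit}, and the others give \eqref{upper}.

\medskip\noindent\textbf{Step 1.} \emph{Lower bound.}
Let $h$ have a gap at $s<t<v$. Its projection onto the span $V$ of $X(s),X(t),X(v)$ has a gap at the same points. So does every element of a ball $\mathcal B\subset V$ of small radius $\delta$ around this projection. On the event $\{\xi\in u\mathcal B\}$ we have $K_u\ge2$ almost surely. Hence $R(u)\ge c\,e^{-u^2(\|h\|+\delta)^2/2}$ for $u\ge1$, and $\liminf u^{-2}\log R(u)\ge-\Lambda/2$.

\medskip\noindent\textbf{Step 2.} \emph{Passage to polygons.}
Dividing $X$ by $u_0$, we may assume that $u_0=1$. For a grid $A=t_1<\dots<t_n=B$, consider the polygon $\pi=(p_0,\dots,p_{n+1})$ with $p_i=X(t_i)$ and $p_0=p_{n+1}=0$. We place it in a Euclidean space $V$ of dimension at least $4$, adding orthogonal directions if necessary. By \eqref{Lambda}, for all $h\in V$ and $i<j<k$,
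\begin{equation}\label{G}
\ip h{p_j}<1<\min(\ip h{p_i},\ip h{p_k})\quad\Longrightarrow\quad\|h\|^2\ge\Lambda .
\end{equation}

For $y>0$, let $K_y(\pi)$ be the number of maximal runs of consecutive indices with $\ip\xi{p_i}>y$. Almost surely, none of these values equals $y$. Along nested grids with dense union, $K_y(\pi)$ increases almost surely to $K_y$, by continuity of the paths. Thus $\E K_1(\pi)\le\pp(1)$, and it suffices to bound $\E(K_u(\pi)-1)_+$ uniformly in $\pi$.

If $\Lambda=\infty$, then \eqref{G} gives $K_y(\pi)\le1$ almost surely for every $y>0$, and we are done. From now on $\Lambda<\infty$, and constants depend only on $S$, $\Lambda$ and $\pp(1)$.

\medskip\noindent\textbf{Step 3.} \emph{Deletion of vertices.}
Fix $u\ge1$ and put
\[
a=\Lambda^{-1/2},\qquad\eps=u^{-2},\qquad\lambda=(a+2\eps)^{-2}.
\]
Then $\Lambda-4\Lambda^{3/2}u^{-2}\le\lambda<\Lambda$. Call an inner vertex $p_i$ a \emph{peak} if some $h_i\in V$ satisfies
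\begin{equation}\label{peak}
\|h_i\|^2<\lambda,\qquad\max(\ip{h_i}{p_{i-1}},\ip{h_i}{p_{i+1}})<1<\ip{h_i}{p_i}.
\end{equation}

Suppose that $p_i$ is not a peak, and delete it. Let $D$ be the set of $h$ for which the signs of $\ip h{p_k}-1$, $k=i-1,i,i+1$, are $(+,-,+)$ or $(-,+,-)$. Almost surely, the deletion lowers $K_y$ by exactly $\I\{\xi\in yD\}$. On $D$ we have $\|h\|^2\ge\lambda$: for the first pattern by \eqref{G}, and for the second because $p_i$ is not a peak. By Lemma~\ref{scale}, the mean decrease at level $u$ is at most $u^3e^{-\lambda(u^2-1)/2}$ times the mean decrease at level $1$.

Repeat this, always with the current neighbours, until we reach a polygon $\pi'$ all of whose inner vertices are peaks. The mean decreases at level $1$ add up to at most $\pp(1)$. Therefore
\begin{equation}\label{delete}
\E(K_u(\pi)-1)_+\le\E(K_u(\pi')-1)_++Cu^3e^{-\Lambda u^2/2}.
\end{equation}
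We now write $p_0,\dots,p_{n+1}$ for the vertices of $\pi'$. They still satisfy \eqref{G}, and we may assume that $n\ge1$.

\medskip\noindent\textbf{Step 4.} \emph{Length and total turning of $\pi'$.}
By \eqref{peak}, consecutive vertices are distinct. Put
\[
\ell_i=\|p_{i+1}-p_i\|,\qquad w_i=(p_{i+1}-p_i)/\ell_i,\qquad\varkappa_i=\|w_i-w_{i-1}\|.
\]
We claim that
\begin{equation}\label{turn}
L:=\sum_{i=0}^n\ell_i\le C,\qquad\sum_{i=1}^n\varkappa_i\le Cu^2 .
\end{equation}
Every edge has a peak as an endpoint, and a peak has norm between $a$ and $\sqrt S$. The number of edges on which $\ip\xi\cdot$ crosses the level $1$ is $2K_1(\pi')$. So Lemma~\ref{cross}(b) gives $cL\le2\pp(1)$, which is the first bound.

For the second, split the inner vertices into blocks. A block starts at a vertex $p$ and continues as long as the vertices stay within distance $\eps$ of $p$. There are at most $1+L/\eps$ blocks. It is enough to show that the $\varkappa_i$ in one block add up to at most $2\pi+4$. The first and last vertices of the block contribute at most $4$.

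Consider the open cone
\[
\mathcal C=\{h\in V:\ \ip hp>(a+\eps)\|h\|\}.
\]
It has two properties.
\begin{enumerate}[(a)]
\item If $p_{i-1},p_i,p_{i+1}$ lie in the block, then no $h\in\mathcal C$ satisfies $\ip h{w_{i-1}}<0<\ip h{w_i}$. Otherwise we could choose $y$ with $\ip h{p_i}<y<\ip h{p_{i\pm1}}$. Since $\ip h{p_i}>a\|h\|$, we would have $\|h/y\|^2<\Lambda$, contrary to \eqref{G}.
\item If $p_i,p_{i+1}$ lie in the block, then $\ip\cdot{w_i}$ takes both signs on $\mathcal C$. Indeed, \eqref{peak} gives $\ip{h_k}{p_k}>(a+2\eps)\|h_k\|$, so $h_k\in\mathcal C$ for $k=i,i+1$. Also $\ip{h_i}{w_i}<0<\ip{h_{i+1}}{w_i}$.
\end{enumerate}

Let $e=p/\|p\|$. The cone $\mathcal C$ is generated by $\{e+x:\ x\perp e,\ \|x\|<r\}$ for some $r\in(0,\infty)$. For an edge inside the block, write
\[
w_i=e\sin\alpha_i+n_i\cos\alpha_i,\qquad|\alpha_i|\le\pi/2,\quad n_i\perp e,\quad\|n_i\|=1 .
\]
By (b), $|\tan\alpha_i|<r$, so we may define $\omega_i\in(0,\pi)$ by $\cos\omega_i=-r^{-1}\tan\alpha_i$. On the unit sphere of $e^\perp$, the set $\{z:\ip{e+rz}{w_i}>0\}$ is the open cap with centre $n_i$ and angular radius $\omega_i$.

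The inequalities in (a) are strict, so (a) extends to the closure of $\mathcal C$. It says that the $i$th open cap lies in the closure of the $(i-1)$th. Hence
\[
\|n_i-n_{i-1}\|\le\angle(n_i,n_{i-1})\le\omega_{i-1}-\omega_i .
\]
Thus $\omega_i$ is monotone along the block, and so is $\alpha_i$. The bounds
\[
\varkappa_i\le|\alpha_i-\alpha_{i-1}|+\|n_i-n_{i-1}\|
\]
therefore telescope to at most $2\pi$. This proves \eqref{turn}.

\medskip\noindent\textbf{Step 5.} \emph{Counting the extra runs.}
Each run after the first is entered through an edge $(p_j,p_{j+1})$. It is preceded by another run, whose highest vertex $p_i$ has $i<j$. Hence, almost surely,
\[
(K_u(\pi')-1)_+\le\sum_{1\le i<j<n}\I\{\xi\in uD_{ij}\},
\]
where
\[
D_{ij}=\{h:\ \ip h{p_i}>1,\quad\ip h{w_{i-1}}\ge0\ge\ip h{w_i},\quad\ip h{p_j}<1<\ip h{p_{j+1}}\}.
\]
The set $D_{ij}$ is defined by five linear forms, and $\|h\|^2\ge\Lambda$ on it by \eqref{G}. Lemma~\ref{cross}(a) gives $\P\{\xi\in D_{ij}\}\le C\varkappa_i\ell_j$. By Lemma~\ref{scale} and \eqref{turn},
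\[
\E(K_u(\pi')-1)_+\le Cu^5e^{-\Lambda u^2/2}\sum_i\varkappa_i\sum_j\ell_j\le Cu^7e^{-\Lambda u^2/2}.
\]
Together with \eqref{delete} this gives \eqref{upper}, and Step~1 then gives \eqref{limit}. \qed

\medskip
To obtain Corollary~\ref{two}, form a process on a longer interval. It first runs through $X$, then moves linearly from $X(B)$ to $0$ and from $0$ to $-X(A)$, and finally runs through $-X$. Its maximum is $\max|X|$. Its number of excursions above $u>0$ is the sum of those of $X$ and $-X$, so its Rice term is $2\pp(u)$. An element $h$ has a gap for the new process exactly when $h$ or $-h$ has a gap, or when $\max h>1$ and $\min h<-1$. It remains to apply Theorem~\ref{main}. \qed

\subsection{Proof of Proposition~\ref{crit}}\label{pcrit}

We use the following fact, which also holds for fields:
\begin{equation}\label{conv}
\|h_n\|^2\to1/S,\quad h_n(t_n)\ge1,\quad t_n\to t_0\quad\Longrightarrow\quad\sigma^2(t_0)=S,\quad h_n\to X(t_0)/S\text{ in }H.
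\end{equation}
Indeed, $\liminf h_n(t_0)\ge1$, and so $\limsup\|h_n-X(t_0)/S\|^2\le(\sigma^2(t_0)-S)/S^2$.

\medskip\noindent\textbf{(i)} Suppose that $h_n$ has a gap at $s_n<t_n<v_n$ and that $\|h_n\|^2\to1/S$. Pass to a subsequence along which the three points converge. By \eqref{conv} and the hypothesis, $s_n$ and $v_n$ have the same limit $t_0$, and $h_n\to h=X(t_0)/S$.

If $\sigma'(t_0)\ne0$, then $h'(t_0)\neq0$, and for large $n$ the function $h_n$ is monotone on a fixed neighbourhood of $t_0$. If $\sigma'(t_0)=0$, then
\[
Sh''(t_0)=\tfrac12(\sigma^2)''(t_0)-\Var X'(t_0)<0,
\]
and $h_n$ is concave on a fixed neighbourhood. In neither case can $h_n$ have a gap there.

Similarly, if $\max h_n>1$, $\min h_n<-1$ and $\|h_n\|^2\to1/S$, then \eqref{conv} applied to $\pm h_n$ gives $X(t)=-X(t_0)$ for two points of maximal variance.

\medskip\noindent\textbf{(ii)} Take $S=1$. Sufficiency follows from (i). If $\rho(t)=1$ for some $t\in(0,B-A]$, then $(1+\delta)X(A)$ has a gap for all small $\delta>0$, so $\Lambda=1$.

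Now let $\lambda_4=\infty$, fix $t\in(A,B)$, and put $D=X(t+\tau)+X(t-\tau)-2X(t)$. By Fatou's lemma, $\|D\|/\tau^2\to\infty$ as $\tau\to0$, whereas $1-\rho(\tau)=O(\tau^2)$. For $h=X(t)+\delta D/\|D\|$ we have $h(t+\tau)=h(t-\tau)$ and
\[
\ip hD=2(\rho(\tau)-1)+\delta\|D\|>0
\]
for small $\tau$. Thus $h(t\pm\tau)>h(t)\ge1-\delta$. A multiple of $h$ with norm at most $(1+\delta)/(1-\delta)$ therefore has a gap, and $\Lambda=1$. \qed

\subsection{Proof of Theorem~\ref{field}}\label{pfield}

We first recall some standard facts. The faces of a rectangle are taken relatively open, and a manifold without boundary is its own only face. Call $f\in C^2(T)$ \emph{regular} if, on each face $F$, every critical point of $f|_F$ is non-degenerate and has non-zero partial derivatives in the coordinates transversal to $F$.

A regular function has finitely many outward points. If $y$ is not the value at any of them, then
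\begin{equation}\label{morse}
\EC\{f\ge y\}=\sum_{t\text{ outward},\ f(t)>y}(-1)^{k(t)},
\end{equation}
where $k(t)$ is the number of positive eigenvalues of the Hessian along the face \cite[Corollary~9.3.5]{AT}.

A Gaussian field with $C^2$ paths and non-degenerate gradient, centred or not, is almost surely regular, by the Bulinskaya-type lemmas in \cite[Sections~2 and~4]{AAL}. For every Borel weight $G\ge0$, the Kac--Rice formula \cite[Theorem~6.4]{AW09} gives
\begin{equation}\label{KR}
\E\sum_{t\in F:\ \nabla_FX(t)=0}G(t,X)=\int_F\E\bigl[|\det\nabla_F^2X(t)|\,G(t,X)\bigm|\nabla_FX(t)=0\bigr]\,p_{\nabla_FX(t)}(0)\,dt .
\end{equation}
The cited theorem treats bounded continuous weights, which determine both sides as measures. For a vertex $F=\{t\}$ the right side is $\E G(t,X)$.

Finally, $\|X\|_{C^2}$ has finite moments of all orders, and $\|h\|_{C^2}\le C\|h\|$ on $H$.

\medskip\noindent\textbf{Step 1.} \emph{Upper bound.}
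We adapt the conditioning argument of \cite{TTA} and \cite{AW08}. By (B2), the maximum of $X$ is almost surely attained at only one point \cite[Lemma~2.6]{KP}. By \eqref{KR}, a given $u>0$ is almost surely not a critical value on any face. So \eqref{morse} yields
\[
|\Delta_u|\le\nu_u:=\#\{t\text{ outward}:\ u\le X(t)<\max X\}.
\]

Fix a finite $\lambda\in(0,\Lambda_T]$ and $\delta\in(0,1)$. By the definition of $\Lambda_T$,
\begin{equation}\label{good}
t\text{ is outward for } g\in H,\quad\|g\|<\sqrt\lambda\,g(t)\quad\Longrightarrow\quad g(t)=\max g .
\end{equation}

Fix a point $t$ of a face $F$, and let $V$ be the span of $X(t)$ and the components of $\nabla X(t)$. Given $\nabla_FX(t)=0$, the field has the law of $h+Y$. Here $h$ is a standard Gaussian vector in the orthogonal complement of $\nabla_FX(t)$ in $V$, and $Y=X-\E[X\mid V]$ is independent of $h$. We have $Y(t)=0$ and $\nabla Y(t)=0$, and the moments of $\|Y\|_{C^2}$ are bounded uniformly in $t$.

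Let $\mathcal E$ be the event that $t$ is counted in $\nu_u$. We claim that for $u\ge u_1(\delta,\lambda)$, uniformly in $t$ and $h$,
\begin{equation}\label{claim}
\P\{\mathcal E\mid h\}\le\exp\bigl\{\tfrac12\|h\|^2-\tfrac12(1-\delta)^2\lambda u^2\bigr\}.
\end{equation}
We may assume that $t$ is outward for $h$, that $y:=h(t)\ge u$, and that $\|h\|\le(1-\delta)\sqrt\lambda\,y$; otherwise \eqref{claim} is trivial. Put $q(s)=y-h(s)$ and $r^2=\lambda y^2-\|h\|^2$. We apply \eqref{good} to two perturbations of $h$, neither of which changes the gradient at $t$.

First, if $Y(s)\neq0$ in $H$, take $g=h+bY(s)/\|Y(s)\|$ with $0<b<r$. Then $g(t)=y$ and $\|g\|^2<\lambda y^2$. Letting $b\uparrow r$ gives $q(s)\ge r\|Y(s)\|$.

Second, let $W$ be the normalised residual of $X(s)-X(t)$ given $\nabla X(t)$. Take $g=h+bW$ with $b=\frac12\delta\sqrt\lambda\,y/(1+\sqrt{\lambda S})$. Then $\|g\|<\sqrt\lambda\,g(t)$, and (B2) gives $q(s)\ge c_1y|s-t|^2$, where $c_1>0$ does not depend on $s$, $t$ or $h$.

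Since $|Y(s)|\le C\|Y\|_{C^2}|s-t|^2$, the Gaussian field $Y(s)/q(s)$, $s\ne t$, has variance at most $r^{-2}$ and mean supremum at most $C_1/u$. On $\mathcal E$ its supremum exceeds $1$. The Borell--TIS inequality \cite[Theorem~2.1.1]{AT} bounds the probability of this by $\exp\{-r^2(1-C_1/u)^2/2\}$, and \eqref{claim} follows.

By H\"older's inequality, the conditional expectation in \eqref{KR} with $G=\I_{\mathcal E}$ is at most
\[
C\,\E\bigl[(1+\|h\|)^d\,\P\{\mathcal E\mid h\}^{1-\delta}\bigr]
\le C\,e^{-(1-\delta)^3\lambda u^2/2}\,\E\bigl[(1+\|h\|)^de^{(1-\delta)\|h\|^2/2}\bigr].
\]
The last expectation is bounded because $\dim V\le d+1$. The densities in \eqref{KR} are bounded by (B1). Summing over the faces, we get $\E\nu_u\le Ce^{-(1-\delta)^3\lambda u^2/2}$. Now let $\delta\to0$ and $\lambda\to\Lambda_T$.

\medskip\noindent\textbf{Step 2.} \emph{Lower bound.}
Let $t\in F$ be an outward point of $h\in H$ with $h(t)=1<\max h$. We make four perturbations of $h$, each arbitrarily small in $H$.
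\begin{enumerate}[(a)]
\item Using (B1), make the transversal derivatives at $t$ non-zero while keeping $t$ outward.
\item Make the Hessian along $F$ at $t$ non-singular without changing the gradient at $t$. To see that this is possible, consider the linear space of such Hessians of the elements of $H$ orthogonal to $\nabla X(t)$. By (B2) and Taylor's formula, for each non-zero tangent vector $e$ some form in this space does not vanish at $e$. If a form of maximal rank had $e$ in its kernel, adding a small multiple of that form would raise the rank. So the space contains a non-singular form, and all sufficiently small non-zero multiples of it serve our purpose.
\item The outward point now persists under small $C^2$ perturbations. Make the function regular by adding a small multiple of a typical path of a finite-dimensional projection of $X$ that satisfies (B1). Such a projection exists by compactness.
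\item Make the values at the outward points $t_1,\dots,t_m$ distinct. Adding $bf$ changes these values by $bf(t_i)+o(b)$. The vectors $X(t_i)$ are distinct by (B2), so some $f\in H$ separates the $t_i$.
\end{enumerate}

For any $\delta\in(0,1)$ we thus obtain a regular $g\in H$ with $\|g-h\|<\delta$ and a level $y>1-\delta$ with the following property. Exactly two outward points of $g$ have values above $y$, and none has value $y$. By \eqref{morse}, $\EC\{g\ge y\}\in\{0,2\}$.

This situation persists in a $C^2$ neighbourhood of $g$. So for some $b>0$ we have $|\Delta_u|=1$ whenever $\|X-ug/y\|_{C^2}<bu$. The Cameron--Martin formula and the symmetry of the ball give
\[
\E|\Delta_u|\ge e^{-u^2\|g\|^2/(2y^2)}\,\P\{\|X\|_{C^2}<bu\}.
\]
Hence $\liminf u^{-2}\log\E|\Delta_u|\ge-\Lambda_T/2$.

\medskip\noindent\textbf{Step 3.} \emph{The inequality $\Lambda_T>1/S$.}
Suppose that $\|h_n\|^2\to1/S$, that $t_n$ is outward for $h_n$, and that $h_n(t_n)=1<h_n(s_n)=\max h_n$. By \eqref{conv} and (B2), along a subsequence $s_n$ and $t_n$ tend to the same point $t$ of maximal variance, and $h_n\to h=X(t)/S$ in $C^2$. Note that $\nabla h(t)=\nabla\sigma^2(t)/(2S)$.

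If $\partial_i\sigma^2(t)\ne0$, then for large $n$ the $i$th coordinates of the outward points $s_n$ and $t_n$ equal the same boundary value. In the remaining coordinates the Hessian of $h$ at $t$ is negative definite. For rectangles this is the hypothesis. Without boundary it follows from $S\nabla^2h(t)=\frac12\nabla^2\sigma^2(t)-\Var\nabla X(t)$. So $h_n$ is concave on the segment from $t_n$ to $s_n$, taken in a chart. Since $t_n$ is outward, $h_n(s_n)\le h_n(t_n)$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{counter}}\label{pcounter}

The idea is to find a convex curve and a sphere over which a Gaussian linear form has maxima with nearly the same law.

\medskip\noindent\textbf{Step 1.} \emph{The field.}
Define a function on the circle by
\[
f_0(\theta)=3\cos(2\theta/3)\quad\text{for }|\theta|\le3\pi/4,\qquad f_0(\theta)=-\cos2\theta\quad\text{for }|\theta-\pi|\le\pi/4 .
\]
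It is of class $C^2$. Away from its two zeros $\pm3\pi/4$ it is smooth and satisfies $f_0+f_0''>0$.

Let $\phi$ be a smooth cut-off with values in $[0,1]$, equal to $1$ near these zeros and supported in $\{|f_0|<1/4\}$. Put $f=f_0+\phi\,(f_0*k-f_0)$, where $k$ is a non-negative mollifier with small support. Then $f$ is smooth. Moreover $f+f''>0$ everywhere: near the zeros it equals $(f_0+f_0'')*k$, and elsewhere we use that $f$ is $C^2$-close to $f_0$. Wherever $f\ne f_0$, both $|f|$ and $|f_0|$ are at most $1/2$.

Thus $f$ is the support function of a smooth closed convex curve $\gamma:\mathbb S^1\to\R^2$ with positive curvature. For independent standard Gaussian $\xi\in\R$, $\eta\in\R^2$ and $\zeta\in\R^3$, put
\[
X(\theta,\omega)=\xi+\ip\eta{\gamma(\theta)}+\ip\zeta{2e_1+\omega},\qquad(\theta,\omega)\in\mathbb S^1\times\mathbb S^2 .
\]
Conditions (B1) and (B2) hold because both factors are convex with positive curvature. The coefficient vector embeds $T$ in an affine hyperplane of $\R^6$ that misses the origin, and it spans $\R^6$. Its normalisation therefore embeds $T$ in $\mathbb S^5$, as required in \cite{KTT}.

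Take the path with $(\xi,\eta,\zeta)=(1,3e_1,e_1)/11$. It has squared norm $1/11$ and maximum $13/11$. At the point where the second summand is maximal and the third is minimal, it has the critical value $(1+9+1)/11=1$. Hence $\Lambda_T\le1/11$.

\medskip\noindent\textbf{Step 2.} \emph{The error.}
The maxima of the second and third summands are $Y=|\eta|f(\arg\eta)$ and $Z=2\zeta_1+|\zeta|$. Their minima have the laws of $-Y$ and $-Z$. Almost surely $X$ has exactly four critical points, and \eqref{morse} gives
\begin{equation}\label{three}
\E\Delta_u=\P\{\xi+Y-Z\ge u\}-\P\{\xi-Y+Z\ge u\}-\P\{\xi-Y-Z\ge u\}.
\end{equation}

Put $Y_0=|\eta|f_0(\arg\eta)$, and let $N$ be standard normal. We claim that $Y_0$ and $Z$ have the same law, namely that of $3|N|$ with probability $3/4$ and of $-|N|$ with probability $1/4$. For $Y_0$, note that $|\eta|\cos U$ has the law of $|N|$ when $U$ is independent and uniform on $[-\pi/2,\pi/2]$. For $Z$, note that $Z/|\zeta|$ is uniform on $[-1,3]$ and independent of $|\zeta|$, and that $|\zeta|U$ has the law of $|N|$ when $U$ is independent and uniform on $[0,1]$.

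So the first two terms in \eqref{three} cancel exactly if $Y$ is replaced by $Y_0$. When $Y\ne Y_0$, both are at most $|\eta|/2$ in absolute value, and always $|Z|\le3|\zeta|$. The replacement therefore changes each of these terms by at most
\[
\P\{|\xi|+|\eta|/2+3|\zeta|\ge u\}\le\P\{\xi^2+|\eta|^2+|\zeta|^2\ge4u^2/41\}.
\]
Since $-Y\le|\eta|$ and $-Z\le|\zeta|$, the third term in \eqref{three} is at most $\P\{\xi^2+|\eta|^2+|\zeta|^2\ge u^2/3\}$. Hence $\limsup u^{-2}\log|\E\Delta_u|\le-2/41$. \qed

\appendix
\section{Two technical lemmas}\label{app}

Here $\xi$ is a standard Gaussian vector in a Euclidean space $V$ with $\dim V\ge4$.

\begin{lemma}\label{scale}
Let $D\subset V$ be a Borel set, membership in which depends only on the values of $m$ linear forms. If $\|h\|^2\ge\lambda$ on $D$, then for $u\ge1$
\[
\P\{\xi\in uD\}\le u^me^{-\lambda(u^2-1)/2}\,\P\{\xi\in D\}.
\]
\end{lemma}
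\begin{proof}
Project onto the span of the forms, which has dimension $k\le m$. The image $D'$ of $D$ lies in $D$, and
\[
\P\{\xi\in uD\}=u^k(2\pi)^{-k/2}\int_{D'}e^{-(u^2-1)\|h\|^2/2}\,e^{-\|h\|^2/2}\,dh .
\]
It remains to bound the first exponential.
\end{proof}

\begin{lemma}\label{cross}
Let $\|p\|,\|q\|\le\sigma$, $\ell=\|p-q\|$ and $E=\{(\ip\xi p-1)(\ip\xi q-1)<0\}$.
\begin{enumerate}[(a)]
\item If $w,w'$ are unit vectors and $\varkappa=\|w-w'\|$, then
\[
\P\bigl(E\cap\{\ip\xi w\ip\xi{w'}\le0\}\bigr)\le C(\sigma)\,\varkappa\ell .
\]
\item If $\|p\|\ge a>0$, then $\P(E)\ge c(a,\sigma)\,\ell$ with $c(a,\sigma)>0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $\dim V=4$. For $k\ge1$, the part of the event with $k-1<\|\xi\|\le k$ lies in
\[
E_k=\{x:\ \|x\|\le k,\quad|\ip xw|\le k\varkappa,\quad|\ip xp-1|\le k\ell\}.
\]
Suppose that $E_k$ is non-empty. We bound its volume in three cases.
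\begin{itemize}
\item If $3k\ell\ge1$, the slab determined by $w$ gives $|E_k|\le2k\varkappa(2k)^3\le48k^5\varkappa\ell$.
\item If $3k\ell<1$ and $3k\sigma\varkappa\ge1$, then $k\|p\|\ge2/3$. The slab determined by $p$ gives $|E_k|\le3k^2\ell(2k)^3\le72\sigma k^6\varkappa\ell$.
\item Otherwise, put $p'=p-\ip pww$. On $E_k$ we have $\ip x{p'}\ge1/3$, so $\|p'\|\ge1/(3k)$. Using both slabs, $|E_k|\le2k\varkappa\cdot6k^2\ell\cdot(2k)^2=48k^5\varkappa\ell$.
\end{itemize}
Multiplying by $e^{-(k-1)^2/2}$ and summing over $k$ proves (a).

(b) Write $\ip\xi p=\|p\|G_1$ and $\ip\xi{q-p}=\ell(\alpha G_1+\beta G_2)$, where $G_1,G_2$ are independent standard normal variables, $\alpha^2+\beta^2=1$ and $\beta\ge0$. Choose $\iota=\pm1$ with $\iota\alpha\ge0$, and put $c_1=\min(1,1/(2\sigma))$. Consider the event
\[
0<\iota(1-\ip\xi p)<c_1\ell/2,\qquad\iota G_2\ge1 .
\]
Since $c_1\ell\le1$, on this event $\ip\xi p\in(1/2,3/2)$ and $G_1\ge1/(2\sigma)$. Hence $\iota\ip\xi{q-p}\ge c_1\ell$, and $E$ occurs. The density of $\ip\xi p$ on $(1/2,3/2)$ is bounded below in terms of $a$ and $\sigma$, so the event has probability at least $c(a,\sigma)\ell$.
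\end{proof}

\end{document}
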